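\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}

\title{A Max Noether theorem for Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Brill--Noether theory of the normalization of a general plane curve of degree $d$ and geometric genus $g$, with no restriction on the number of nodes. We prove that every linear series of degree at most $g/3$ is cut out by plane curves of small degree. We determine when $W^r_e$ is nonempty, and compute its dimension, for every $r$ and all $e\le\max\{g/3,\,g-2jd\}$, where $j\approx\sqrt{2r}$ is the least degree in which plane curves move in $r$ dimensions. For pencils we obtain the dimension in every degree. The main tool is a construction that extends a sufficiently special pencil on a moving curve to a surface swept out by the curve.
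\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Once a curve is known to carry one unexpected linear series, which others must it carry? When the given series is a pencil, Hurwitz--Brill--Noether theory supplies the answer. The dimensions of all Brill--Noether loci of a general $k$-gonal curve are known \cite{Pfl17,JR}, as are their components \cite{Lar,CPJ} and much of their geometry \cite{LLV}. Pflueger's transmission permutations \cite{Pfl26}, developed further by Aggarwal \cite{Agg}, derive the dimension bounds for general curves and for $k$-gonal curves from one argument on chains of elliptic curves.

The next case is a net. The Hurwitz space is now replaced by the Severi variety of irreducible plane curves of degree $d$ with
\[
\delta=\binom{d-1}{2}-g
\]
nodes, and one asks for the linear series on the normalization of its general member. For $\delta=0$, the degrees and ranks that occur are listed by a theorem of Max Noether, proved by Ciliberto and Hartshorne \cite{Cil,Hart}, and the dimensions were found by Larson and Vemulapalli \cite{LV}.

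Much less is known when there are nodes. Coppens and Kato \cite{CK} showed that pencils of degree $e$ come from the plane when $e+\delta$ is below roughly $d^2/4$, and Coppens \cite{Cop} computed the gonality of the general curve for every $\delta$. Specialization to K3 surfaces rules out further series \cite{LC,AHK,Hab}, but it introduces new ones: on a K3 double plane, $\cO(j)$ has $j^2+2$ sections, which exceeds $\binom{j+2}{2}$ once $j\ge3$. Elliptic chains also seem poorly suited to the problem. A chain with a torsion condition on every link uses up about $2g$ parameters, and a Severi variety with $g$ much larger than $d$ has only about $g$.

This paper determines the Brill--Noether loci of the general curve in every Severi variety, in every rank, for a wide range of degrees.

\subsection{Planar line bundles}

Let $f:C\to\PP^2$ be the normalization of a nodal curve of degree $d$, and let $H=f^\ast\cO(1)$. Our formulas involve the number
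\[
\gamma(j)=j(d-j-3),
\]
which is the Clifford index of the series cut out by all plane curves of degree $j$.

\begin{defn}
A base-point-free line bundle $L$ on $C$ is \emph{planar of type $j$} if $1\le j\le (d-3)/2$ and $|L|$ is the moving part of the series cut on $C$ by a linear system of plane curves of degree $j$ without fixed components.
\end{defn}

The bound on $j$ matters, since every linear series is cut out by plane curves of some degree.

\begin{eg}
\label{eg:planar}
Write a given rank $r\ge1$ uniquely as
\begin{equation}
\label{eq:jbeta}
r=\frac{j(j+3)}{2}-\beta,\qquad j\ge1,\quad 0\le\beta\le j.
\end{equation}
Curves of degree $j$ through $\beta$ assigned points move in at least $r$ dimensions. A smooth point of the plane curve lowers the degree of the series by one and a node lowers it by two, so we assign $\beta'=\min\{\beta,\delta\}$ nodes. Let $G$ be their preimage in $C$, and suppose that $jd-\beta-\beta'\le e\le g$; this forces $j<d$. For effective divisors $D_1,D_2$ of degrees $\beta-\beta'$ and $e-jd+\beta+\beta'$, the bundle $jH-G-D_1+D_2$ lies in $W^r_e(C)$. The map $(D_1,D_2)\mapsto D_2-D_1$ is generically finite, because the two degrees add up to at most $g$. Therefore
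\[
\dim W^r_e(C)\ \ge\ e-jd+2\beta\ =\ e-2r-\gamma(j).
\]
\end{eg}

\subsection{Results}

In the following statements, $d\ge5$, $2\le g\le\binom{d-1}{2}$, and $C$ is the normalization of a general plane curve of degree $d$ and geometric genus $g$. The main theorem says that Example~\ref{eg:planar} is optimal.

\begin{thm}
\label{thm:main}
Let $r\ge1$ and $e\le g-1$, and define $j,\beta$ by Equation~\eqref{eq:jbeta}. Suppose that
\[
e\le g/3\qquad\text{or}\qquad e\le g-2\gamma(j)-r.
\]
Then $W^r_e(C)$ is nonempty if and only if $e\ge jd-\beta-\min\{\beta,\delta\}$, and in that case
\[
\dim W^r_e(C)=e-2r-\gamma(j).
\]
\end{thm}

The second range contains all $e\le g-2jd$. Serre duality gives the corresponding statement in degrees above $g-1$. Behind Theorem~\ref{thm:main} is a description of the bundles themselves.

\begin{thm}
\label{thm:structure}
Let $r\ge1$, and let $W\subseteq W^r_e(C)$ be an irreducible subvariety whose codimension in $\Pic^e(C)$ is at most $\frac32(g-e+r)-1$. Then the moving part of a general member of $W$ is planar. In particular, every nontrivial base-point-free line bundle of degree at most $g/3$ on $C$ is planar.
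\end{thm}

For pencils the dimension is determined in all degrees.

\begin{thm}
\label{thm:pencils}
For all $e\le g$,
\[
\dim W^1_e(C)=\max\{2e-g-2,\ e-d+2\},
\]
where a negative value means that the locus is empty. The only exception is that $W^1_{d-2}(C)$ is empty when $\delta=0$.
\end{thm}

This contains Coppens's computation of the gonality, and it has the following consequence.

\begin{cor}
\label{cor:green}
If $\delta\ge1$ and $g\ge 2d-6$, then $C$ has Clifford index $d-4$ and satisfies Green's conjecture on the syzygies of the canonical curve.
\end{cor}

\begin{eg}
Take $d=100$ and $g=1500$, so that there are $3351$ nodes. The least degree of a series of rank $9$ is $300$, attained by all cubics. In rank $10$ it is $392$, attained by quartics through four nodes, and $\dim W^{10}_e(C)=e-392$ for $392\le e\le 746$. A curve with the same invariants on a K3 double plane already has a $g^{10}_{300}$.
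\end{eg}

These results stop short of a complete Brill--Noether theorem for Severi varieties. For $r\ge2$, the degrees between the ranges of Theorem~\ref{thm:main} and $g-1$ remain open, and other kinds of components appear there. Section~\ref{sec:questions} proposes an answer.

\subsection{Sweeping out a surface}

A pencil $z:C\to\PP^1$ places the curve in the threefold $\PP^2\times\PP^1$. Suppose that $z$ deforms with the plane curve and has more moduli than expected. We will prove:

\begin{enumerate}
\item The normal bundle in $\PP^2\times\PP^1$ has a distinguished line subbundle, and deformations in its direction sweep out a surface (Proposition~\ref{prop:surface}).
\item This surface maps birationally to $\PP^2$, because otherwise its $2$-forms would give a more special pencil that violates the inductive hypothesis (Lemma~\ref{lem:birational}).
\item Hence $z$ is a rational function on the plane, and counting the moduli of such functions gives the dimension formula (Lemma~\ref{lem:count}).
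\end{enumerate}

Using the moduli of the curve to constrain the kernel of the Petri map is an idea of Arbarello and Cornalba \cite{AC}, which Pareschi \cite{Par} applied to curves moving on a K3 surface. Our first step starts from the same observation.

\section*{Conventions}

We work over $\CC$, and fix $d\ge5$ and $2\le g\le\binom{d-1}{2}$. Line bundles are written additively and are not distinguished from divisor classes. The canonical class of $C$ is $K$. The letter $H$ denotes the pullback of the class of a line to any curve or surface mapping to $\PP^2$. The empty set has infinite codimension.

\section{Curves in the Severi variety}
\label{sec:severi}

This section collects the background that we need. Let $V$ be the Severi variety of irreducible nodal plane curves of degree $d$ and geometric genus $g$. We write $C\in V$ for the normalization of a member, together with its immersion $f:C\to\PP^2$. The normal bundle of $f$ is
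\[
N=K+3H.
\]
The variety $V$ is smooth of dimension $g+3d-1$, with tangent space $H^0(C,N)$ \cite[\S4.7]{Ser}, and it is irreducible \cite{Har}. By Serre duality, every effective divisor of degree less than $3d$ imposes independent conditions on $|N|$.

On the interval $1\le j\le(d-3)/2$, the function $\gamma$ is increasing and satisfies
\begin{equation}
\label{eq:gamma}
\gamma(j)\ge\max\{d-4,\ j^2\}.
\end{equation}

The first lemma is known; see \cite{AG}. We include its short proof.

\begin{lemma}
\label{lem:normal}
Suppose that $1\le j\le d-3$ and $g\ge\gamma(j)+j(j+3)/2$. For general $C\in V$, every section of $jH$ is the restriction of a form of degree $j$.
\end{lemma}

\begin{proof}
The hypothesis says that $\delta\le\binom{d-1-j}{2}$. The sections of $K-jH$ are the forms of degree $d-3-j$ through the nodes. By Riemann--Roch, it suffices to show that the nodes impose independent conditions on these forms.

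Take $d$ general lines, and mark $\delta$ of the points where two of the first $d-1-j$ lines meet. The marked points impose independent conditions, since the product of the other $d-3-j$ of these lines vanishes at all of them but the given one. Smooth the unmarked nodes. The resulting curve is irreducible, because the last line meets every other line in an unmarked node. The lemma follows from semicontinuity and the irreducibility of $V$.
\end{proof}

The second lemma combines several classical inequalities \cite[Chapters III and VIII]{ACGH}.

\begin{lemma}
\label{lem:castelnuovo}
Let $C\in V$, and let $M$ be a base-point-free line bundle with $n=h^0(M)\ge1$ and $m=h^1(M)\ge1$. Then $m\le g+1-n$, and
\[
m\le\max\left\{g-2n+3,\ \frac{g-n+2}{2},\ d-2\right\}.
\]
\end{lemma}

\begin{proof}
The first inequality is Clifford's theorem. Since $\deg M=g-1+n-m$, we have $m\le g-2n+3$ whenever $\deg M\ge3n-4$. This covers $n=1$, and the case where $|M|$ has degree at least $3$ onto its image.

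If $|M|$ is birational, Castelnuovo's bound gives $h^0(2M)\ge n+\min\{\deg M,2n-3\}=3n-3$. If $2M$ is special, Clifford's theorem then gives $\deg M\ge3n-4$. If it is nonspecial, then $2\deg M-g+1\ge3n-3$, which says that $2m\le g-n+2$.

Finally, suppose that $|M|$ is pulled back from a series $|M'|$ by a double cover of a smooth curve of genus $g'$. If $M'$ is special, then $\deg M\ge4(n-1)$. Otherwise $\deg M\ge2(g'+n-1)$. A general projection of the plane model to $\PP^1$ does not factor through the double cover, so the Castelnuovo--Severi inequality gives $g\le2g'+d-1$. Hence $m\le d-n\le d-2$.
\end{proof}

\section{The surface swept out by a special pencil}
\label{sec:surface}

A \emph{family of pencils} of degree $e\ge1$ is an irreducible locally closed subvariety $Y$ of the space of pairs $y=(C,z)$, with $C\in V$ and $z:C\to\PP^1$ of degree $e$, such that $Y$ dominates $V$. Fix the notation
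\[
X=\PP^2\times\PP^1,\qquad \varphi=(f,z):C\to X,\qquad A=z^\ast\cO(1),\qquad \ell=\dim Y-\dim V.
\]
For general $y\in Y$, let $n=h^0(K-2A)$. The deformations of $z$ on a fixed curve have tangent space $H^0(2A)$, so
\begin{equation}
\label{eq:excess}
n\ge\ell-(2e-g+1).
\end{equation}
When $n\ge1$, let $B$ and $M$ be the fixed and moving parts of $|K-2A|$, and let
\[
m=h^1(M)=h^0(2A+B).
\]
The goal of this section is the following statement.

\begin{prop}
\label{prop:surface}
Suppose that $\ell>2e-g+1$ and $\dim Y\ge2m+2$. After replacing $Y$ by a dense open subset, there is a morphism $s$ from $Y$ to a linear system on $X$, smooth onto its image, such that $s(y)$ is an irreducible surface that contains $\varphi(C)$ and dominates $\PP^2$.

Furthermore, let $\Gamma$ be a component of a fiber $s^{-1}(\Sigma)$, let $S\to\Sigma$ be any resolution, and let $\pi:S\to\PP^2$ be the projection. For general $(C,z)\in\Gamma$, the map $\varphi$ lifts to $h:C\to S$, and the pullback $R$ to $C$ of the ramification divisor of $\pi$ satisfies
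\begin{enumerate}
\item $\dim Y-m\le\dim\Gamma\le h^0(N-R)$; and
\item $h^0(K-2A-R)>0$.
\end{enumerate}
\end{prop}

Here the ramification divisor is the zero divisor of the Jacobian of $\pi$. It has class $K_S+3H$ and includes the contracted curves.

\subsection{A distinguished normal direction}

Shrink $Y$ so that it is smooth over $V$, the numbers $n$ and $m$ are constant, and the divisors $B$ form a flat family. The map $\varphi$ is an immersion, and its normal bundle $\cN$ sits in an exact sequence
\[
0\to 2A\to\cN\to N\to0.
\]
The tangent space $T=T_yY$ is a subspace of $H^0(\cN)$ that maps onto $H^0(N)$. The proof of the next lemma is modeled on that of Green's $H^0$ lemma \cite{Gre}.

\begin{lemma}
\label{lem:theta}
There is a homomorphism $\theta:\cN\to2A+B$ extending the inclusion $2A\to2A+B$. Its kernel $N_1$ is a line subbundle of $\cN$. It maps injectively to $N$ as a sheaf, and its image contains $N-B$.
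\end{lemma}

\begin{proof}
Regard $v\in H^0(K-2A)$ as a map $2A\to K$. The obstruction to extending it to $\cN$ lies in $H^1(K-N)$. The resulting map $H^0(K-2A)\to H^1(K-N)$ is dual to the coboundary $H^0(N)\to H^1(2A)$, which is zero because $T$ surjects onto $H^0(N)$. So $v$ extends to $\psi_v:\cN\to K$. The extension is unique, since $K-N=-3H$.

We claim that the linear map
\[
\textstyle\bigwedge^2H^0(K-2A)\to H^0(K-2A-3H),\qquad v\wedge v'\mapsto\psi_v\wedge\psi_{v'}
\]
is zero. We may assume $n\ge2$. The target has dimension at most $n-2$, since $h^0(3H)\ge3$. Choose $n-2$ general points $x_i\in C$, and let $v,v'$ span the sections vanishing at all of them. At $x_i$, both $\psi_v$ and $\psi_{v'}$ factor through the one-dimensional fiber of $N$. So $\psi_v\wedge\psi_{v'}$ vanishes at $n-2$ general points, and is therefore zero.

Under the identification of $\bigwedge^2H^0(K-2A)$ with $\bigwedge^{n-2}H^0(K-2A)^\vee$, the element $v\wedge v'$ is proportional to the wedge of the evaluations at the $x_i$. Evaluations at general points span $H^0(K-2A)^\vee$, so these elements span, and the claim follows.

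Thus the rational map $\theta=\psi_v/v$ from $\cN$ to $2A$ does not depend on $v\ne0$. Its poles are bounded by the divisor of every $v$, hence by $B$, and it is the identity on $2A$. The kernel $N_1$ meets $2A$ trivially, so it injects into $N$. Any local section of $N-B$ lifts to a local section $\nu$ of $\cN(-B)$. Then $\theta(\nu)$ is a regular section of $2A$, and $\nu-\theta(\nu)$ is a lift lying in $N_1$.
\end{proof}

Let $\cD=\cD_y=T\cap H^0(N_1)$. This is the kernel of $\theta:T\to H^0(2A+B)$, so
\begin{equation}
\label{eq:dimD}
\dim\cD\ge\dim Y-m\ge m+2.
\end{equation}

\subsection{Integrating the direction}

To keep a deformation inside $\cD$, we require the curve to pass through enough fixed points of $X$.

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
For $i\in\{m,m+1\}$, let $Y_i$ be the irreducible variety of tuples $\xi=(y,x_1,\dots,x_i)$, where the $x$'s are distinct points of $C$. Consider the evaluation map $Y_i\to X^i$. The kernel of its differential at $\xi$ is identified with the space of $t\in T$ that vanish at $x_1,\dots,x_i$ as sections of $\cN$. If the points are general, then $\theta(t)=0$ for all such $t$, because $h^0(2A+B)=m\le i$. The kernel is then
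\[
\cD(-x_1-\dots-x_i),
\]
which is nonzero by \eqref{eq:dimD}.

Let $U_i\subseteq Y_i$ be a dense open set on which this description holds and the evaluation map is smooth onto its image. For $\xi\in U_i$, let $\Gamma_\xi$ be the component through $\xi$ of the fiber in $U_i$. It is smooth of positive dimension, and all of its tangent vectors are sections of the line bundle $N_1$. Hence the map to $X$ from the family of curves over $\Gamma_\xi$ has generic rank $2$. So does the map to $\PP^2$, because $N_1$ injects into $N$. These curves therefore sweep out an irreducible surface $\Sigma_\xi\subset X$ that dominates $\PP^2$. The construction can be carried out over the function field of $Y_i$, so $\xi\mapsto\Sigma_\xi$ is a rational map to a linear system on $X$.

Let $\xi\in U_{m+1}$ be general, and obtain $\xi'\in U_m$ by forgetting any one point. A dense open subset of $\Gamma_\xi$ maps into $\Gamma_{\xi'}$, so $\Sigma_\xi=\Sigma_{\xi'}$. Thus the surface is independent of each of the points, and it defines a rational map $s$ on $Y$.

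The map $s$ is constant along a general $\Gamma_\xi$. So for general $y$, the kernel of $ds_y$ contains $\cD(-x_1-\dots-x_m)$ for general $x_1,\dots,x_m$. These subspaces span $\cD$. Indeed, a space of sections of a line bundle, of dimension at least two, is spanned by its subspaces vanishing at one general point, and we may apply this $m$ times. Shrink $Y$ so that $s$ is a morphism, smooth onto its image, with $\cD_y\subseteq\ker ds_y$ for every $y$.

Now fix $\Gamma$, $\Sigma$ and $S$. The curves of $\Gamma$ cover a dense subset of $\Sigma$, so their total space maps rationally to $S$. The indeterminacy locus has codimension at least two, so it misses the general curve. The resulting map $h:C\to S$ is an immersion, because $f=\pi h$ is one. The Jacobian of $\pi$ identifies its normal bundle with the subsheaf $N-R$ of $N$. The tangent space of $\Gamma$ contains $\cD$ and injects into $H^0(N-R)$. This proves (1), and shows that the image of $\cD$ in $H^0(N)$ vanishes on $R$.

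For (2), note that
\[
h^0(\cN)\le h^0(2A)+h^0(N)=(2e-g+1+n)+\dim V<\dim Y+n.
\]
So $\cD$ has codimension less than $n$ in $H^0(N_1)$. Choose a section $\sigma$ of the base-point-free bundle $2A+3H$ that is nonzero at every point of $R$. By Lemma~\ref{lem:theta}, the $n$-dimensional space $\sigma\cdot H^0(K-2A)\subseteq H^0(N-B)$ lies in $H^0(N_1)$. It therefore contains a nonzero element $\sigma v$ of $\cD$, and $v$ vanishes on $R$.
\end{proof}

\section{Planarity}
\label{sec:planarity}

We now apply Proposition~\ref{prop:surface} to families of line bundles. For $r,b\ge1$, a \emph{family of type $(r,b,u)$} is an irreducible locally closed subvariety $\cW$ of the relative Picard variety over $V$ with the following properties: it dominates $V$, it has codimension $b+u$, and its members are base-point-free with $h^0=r+1$ and $h^1=b$.

\begin{defn}
The pair $(b,u)$ is \emph{admissible} if $u<b$, and either $u\le d-4$ or $2u\le b-2$.
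\end{defn}

Admissibility is preserved by decreasing $u$ or increasing $b$. This section proves the following.

\begin{prop}
\label{prop:planar}
If $(b,u)$ is admissible, then the general member of any family of type $(r,b,u)$ is planar of some type $j$ with $\gamma(j)+r\le u$.
\end{prop}

When $u\le d-4$, this and \eqref{eq:gamma} say that no such family exists.

\begin{rem}
\label{rem:fiber}
The conclusion of Proposition~\ref{prop:planar} is a constructible condition on $(C,L)$. So the proposition, for all values up to $u$, implies the following statement about a general $C\in V$. If $(b,u)$ is admissible, consider the base-point-free bundles with $h^0=r+1$ and $h^1=b$ that are not planar of a type $j$ with $\gamma(j)+r\le u$. They form a set of codimension greater than $b+u$ in $\Pic(C)$. In particular, if $b+u=g$, there are none.
\end{rem}

We argue by induction on $u$, which takes only finitely many values. Fix a family $\cW$ of admissible type $(r,b,u)$. We work over the open subset of $V$ on which Lemma~\ref{lem:normal} holds, and on which Remark~\ref{rem:fiber} holds for all smaller values of $u$. It is convenient to separate two cases:
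\[
\text{(I)}\quad u\le d-4;\qquad\qquad\text{(II)}\quad u\ge d-3\ \text{ and }\ 2u\le b-2.
\]
Since $b+u\le g$, we have $g>2u$ in both cases and $g>3u$ in Case (II).

\subsection{The associated family of pencils}

The members of $\cW$ have degree $e=g-b+r$, and the relative dimension of $\cW$ over $V$ is $w=g-b-u$. Let $Y$ be the family of all $(C,z)$ with $z^\ast\cO(1)\in\cW$. Its fibers over $\cW$ are dense open subsets of the projective spaces $\PP(H^0(L)^{\oplus2})$, so $Y$ is a family of pencils with
\[
\ell=w+2r+1\ge w+3,\qquad \ell-(2e-g+1)=b-u>0.
\]
In particular $n\ge b-u$, by \eqref{eq:excess}. Set $c=m-\ell$.

\begin{lemma}
\label{lem:numerics}
We have $c\le2u-2$ in Case (I) and $c\le u-2$ in Case (II). In both cases, $\dim Y\ge2m+2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:castelnuovo} to $M$. Its first inequality gives $m\le g+1-b+u=w+2u+1$, so $c\le2u-2$. In Case (II), the three alternatives of its second inequality give respectively
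\[
c\le3u-b,\qquad c\le u-2-w/2,\qquad c\le d-5,
\]
and each of these is at most $u-2$.

Finally, $\dim Y-2m=g+3d-1-c-m$. In Case (I), we have $m\le g$ and $c\le2d-10$. In Case (II), we have $m\le g+1-b+u\le g-u-1$ and $c\le u-2$. Either way, $\dim Y-2m\ge2$.
\end{proof}

So Proposition~\ref{prop:surface} applies. We use its notation, for a general surface $\Sigma\in s(Y)$ and a general $(C,z)\in\Gamma$. Its first conclusion reads
\begin{equation}
\label{eq:leaf}
h^0(N-R)\ \ge\ \dim\Gamma\ \ge\ g+3d-1-c.
\end{equation}
In other words, $R$ imposes at most $c$ conditions on $|N|$.

\subsection{The surface is birational to the plane}

\begin{lemma}
\label{lem:birational}
The map $\pi:S\to\PP^2$ is birational.
\end{lemma}

\begin{proof}
Suppose that $\pi$ has degree $k\ge2$. The preimage of a general line is a smooth irreducible curve; call its genus $g_0$. Restrict to this curve and apply Kawamata--Viehweg vanishing to $K_S+H$ and $K_S+2H$. This gives
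\begin{equation}
\label{eq:adjoint}
h^0(K_S+2H)\ge g_0-1+k\ge1,\qquad h^0(K_S+3H)\ge g_0-1+2k\ge3.
\end{equation}
Distinct points of $\Gamma$ give distinct curves on $S$, and $\dim\Gamma\ge2$. So any given nonconstant rational function on $S$ restricts to a nonconstant function on the general curve of $\Gamma$.

\emph{Case (II).} Let $\Omega\in H^0(K_S+3H)$ be the Jacobian of $\pi$, choose a linearly independent section $\eta$, and let $\chi=\eta/\Omega$. We claim that $\chi\notin\CC(\PP^2)$. Otherwise $\chi$ would have a pole along some plane curve. On a curve of $S$ dominating it with ramification index $\epsilon$, the pole would have order at least $\epsilon$, whereas $\Omega$ vanishes there to order $\epsilon-1$.

Let $A'$ be the polar divisor of $\chi|_C$, and set $b'=h^1(A')$ and $u'=g-b'$. Since $A'\le R$, inequality \eqref{eq:leaf} gives
\[
b'\ge h^0(K-R)\ge h^0(N-R)-3d\ge g-1-c.
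\]
Thus $u'\le c+1<u$ and $b'>g-u\ge b$, so $(b',u')$ is admissible. By induction and Remark~\ref{rem:fiber}, $A'$ is planar of some type $i$ with $i^2\le\gamma(i)<u$.

Hence $\chi|_C=P/Q$ for forms $P,Q$ of degree $i$, and $h(C)$ is contained in the divisor of $Q\eta-P\Omega$. This section is nonzero because $\chi\notin\CC(\PP^2)$. The pairs $(P:Q)$ form a projective space of dimension $i^2+3i+1$, and each pair accounts for finitely many curves. So
\[
\dim\Gamma\le i^2+3i+1\le u+3i<u+3d.
\]
But \eqref{eq:leaf} gives $\dim\Gamma>g+3d-u>u+3d$, a contradiction.

\emph{Case (I).} Here $R$ imposes at most $c\le2d-10$ conditions on $|N|$, so $\deg R\le c\le2u-2$. Suppose that $h^0(K_S+2H)\ge2$. The ratio of two sections restricts to a function on $C$ whose polar divisor $A'$ has degree at most $\deg R-d<u$. So $u'=g-h^1(A')<u$. As before, induction shows that $A'$ is planar of some type $i$ with $\gamma(i)<u\le d-4$. This contradicts \eqref{eq:gamma}.

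By \eqref{eq:adjoint}, the remaining possibility is $h^0(K_S+2H)=1$, with $k=2$ and $g_0=0$. Then $S$ is birational to a double plane branched over a conic $q=0$, where $q$ is not a square. The section of $K_S+2H$ shows that $\deg R\ge d$, so $g>2u>d$. On $C$, the form $q$ is the square of a section of $H$, and by Lemma~\ref{lem:normal} this section is a linear form $\lambda$. Then $f(C)$ lies on the conic $q=\lambda^2$, which is absurd.
\end{proof}

\subsection{Counting pencils of plane curves}

By Lemma~\ref{lem:birational}, $\Sigma$ is the graph of a rational function $Z=P/Q$ on the plane, with $P,Q$ coprime forms of some degree $j\ge1$, and $z=Z\circ f$. We now take $S$ to be the surface obtained by successively blowing up the base points of this pencil.

Let $E_i$ be the total transforms of the exceptional curves. At the $i$th center, let $a_i\ge1$ be the multiplicity of the pencil, and let $\mu_i\in\{0,1,2\}$ be the multiplicity of the strict transform of $f(C)$. The fiber class of $Z:S\to\PP^1$ is $F=jH-\sum a_iE_i$, and the ramification divisor is $E=\sum E_i$. Writing $\Phi=\sum a_i\,h^\ast E_i$, we have
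\begin{equation}
\label{eq:cluster}
\sum a_i^2=j^2,\qquad A=jH-\Phi,\qquad e=jd-\sum a_i\mu_i,\qquad \deg R=\sum\mu_i,\qquad R\le\Phi.
\end{equation}

\begin{lemma}
\label{lem:degree}
We have $2j\le d-3$.
\end{lemma}

\begin{proof}
Let $\Delta\subset S$ be the union of two general fibers of $Z$ and the preimage of a general plane cubic. This curve is reduced. It is connected, since the preimage of the cubic is irreducible and meets every component of a general fiber. It meets $\bar C=h(C)$ transversally, at smooth points of both curves.

Since $N-R=(K-2A-R)+2A+3H$, Proposition~\ref{prop:surface}(2) gives a nonzero section of $N-R$ that vanishes on $h^\ast\Delta$. The normal bundle $N-R$ of $h$ is $h^\ast\cO_S(\bar C)$ twisted down by the conductor of $\bar C$, so its sections descend to $\cO_{\bar C}(\bar C)$. As $H^1(\cO_S)=0$, they then lift to $S$. We obtain $G\in H^0(S,\cO_S(\bar C))$ that vanishes on $\bar C\cap\Delta$ and is not a multiple of the equation $G_0$ of $\bar C$.

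The function $G/G_0$ is regular on $\Delta$, so it equals a constant $\lambda$ there. Then $G-\lambda G_0$ is a nonzero section vanishing on $\Delta$, and $\bar C-\Delta$ is linearly equivalent to an effective divisor. Intersecting with $H$ gives $d\ge2j+3$.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $t=h^1(N-R)=h^0(R-3H)$. Then $\gamma(j)+r\le u+t$.
\end{lemma}

\begin{proof}
We first bound the dimension of $s(Y)$, which we now regard as a family of rational functions on $\PP^2$. In an \'etale neighborhood of the general point $Z$, the blowups can be performed simultaneously. Take a one-parameter subfamily with parameter $\tau$ and total space $\mathcal S$. Let $\dot Z$ be the derivative with respect to $\tau$ at a fixed point of the plane. If $x_1,x_2$ are local coordinates on the plane, then
\[
dZ\wedge dx_1\wedge dx_2=\dot Z\;d\tau\wedge dx_1\wedge dx_2 .
\]
The left side is regular on $\mathcal S$ wherever $Z$ is finite, and $d\tau\wedge dx_1\wedge dx_2$ vanishes exactly along the ramification divisor. The same applies to $1/Z$. So $\dot Z$, as a rational section of $Z^\ast T_{\PP^1}=\cO_S(2F)$, lies in $H^0(2F+E)$.

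Since $P$ and $Q$ are coprime, $\dot Z=0$ only when the tangent vector to $(P:Q)$ is zero. Now $2F+E=K_S+(3H+2F)$, and $3H+2F$ is nef and big. Kawamata--Viehweg vanishing and Riemann--Roch give
\[
\dim s(Y)\le h^0(2F+E)=1+\tfrac12(2F+E)\cdot(3H+2F)=1+3j+\sum a_i .
\]

On the other hand, $\dim\Gamma\le h^0(N-R)=\dim V-\sum\mu_i+t$. Adding the two bounds,
\[
\ell\le1+3j+\sum(a_i-\mu_i)+t.
\]
Each product $(a_i-1)(a_i-\mu_i)$ is nonnegative, because $\mu_i\le2$. So by \eqref{eq:cluster},
\[
\sum(a_i-\mu_i)\le\sum a_i(a_i-\mu_i)=j^2-jd+e.
\]
Therefore $\ell\le e+1-\gamma(j)+t$. Since $\ell=w+2r+1=e-u+r+1$, this is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
We claim that $t=0$. Suppose not. Then $R-3H$ is effective, and it is special because $h^0(N-R)>0$. Inequality \eqref{eq:leaf} says that $\deg R\le c+t$, so Clifford's theorem gives $2t-2\le c+t-3d$. That is,
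\[
t\le c+2-3d.
\]
In Case (I) the right side is negative, a contradiction. In Case (II) we obtain $t\le u-3d$, so $\gamma(j)<2u-3d$ by Lemma~\ref{lem:count}. By \eqref{eq:gamma} and Lemma~\ref{lem:degree},
\[
\gamma(j)+\frac{j(j+3)}2\le\frac32\big(\gamma(j)+j\big)<3u<g.
\]
So every section of $jH$ is a form, by Lemma~\ref{lem:normal}.

Write $z=s_0/s_1$ with $s_0,s_1\in H^0(A)$. For any $\sigma\in H^0(\Phi)$, the products $\sigma s_0,\sigma s_1$ are forms $P',Q'$ of degree $j$. The form $P'Q-PQ'$ vanishes on $f(C)$ and has degree $2j<d$, so it is zero. Hence $(P',Q')$ is proportional to $(P,Q)$, and $h^0(\Phi)=1$. But $R\le\Phi$ and $R-3H$ is effective, so $h^0(\Phi)\ge h^0(3H)>1$. This contradiction proves the claim.

Lemma~\ref{lem:count} now gives $\gamma(j)+r\le u$. By \eqref{eq:gamma}, we must be in Case (II), and $\gamma(j)+j(j+3)/2\le3\gamma(j)<3u<g$. So Lemma~\ref{lem:normal} applies, and multiplication by the equation of $\Phi$ identifies $H^0(A)$ with a space of forms of degree $j$. This space contains the coprime forms $P$ and $Q$, so $A$ is planar of type $j$.
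\end{proof}

\section{Brill--Noether loci}
\label{sec:loci}

To deduce the results of the introduction, it remains to allow base points. In this section $C\in V$ is general.

\begin{lemma}
\label{lem:basepoints}
Let $r\ge1$ and $b=g-e+r\ge1$. Let $W\subseteq W^r_e(C)$ be an irreducible subvariety, and set $u=e-r-\dim W$, so that $W$ has codimension $b+u$. If $(b,u)$ is admissible, then the moving part of a general member of $W$ is planar of some type $i$, with
\[
r\le\frac{i(i+3)}2\qquad\text{and}\qquad\gamma(i)+r\le u.
\]
\end{lemma}

\begin{proof}
Suppose that the general member of $W$ has $r_0+1\ge r+1$ sections and a fixed divisor of degree $a$. Its moving part has $h^1=b_0=g-e+a+r_0\ge b+a$. The moving parts form an irreducible family of dimension at least $\dim W-a$, so of codimension $b_0+u_0$ with $u_0\le u$. The pair $(b_0,u_0)$ is admissible. By Remark~\ref{rem:fiber}, the general moving part is planar of a type $i$ with $\gamma(i)+r_0\le u_0$. Its sections are forms of degree $i$, so $r_0\le i(i+3)/2$.
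\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The hypothesis $b+u\le\frac32b-1$ forces $b\ge1$ and says that $2u\le b-2$. So $(b,u)$ is admissible, and Lemma~\ref{lem:basepoints} applies. If $e\le g/3$, then $b\ge2g/3+1$, so the hypothesis holds even when $W$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some component of $W^r_e(C)$ has dimension greater than $e-2r-\gamma(j)$. In the notation of Lemma~\ref{lem:basepoints}, this means $u\le\gamma(j)+r-1$. If $e\le g/3$, we have just seen that $(b,u)$ is admissible. If $e\le g-2\gamma(j)-r$, then $b\ge2(\gamma(j)+r)\ge2u+2$, so it is admissible again.

The type $i$ provided by Lemma~\ref{lem:basepoints} satisfies $j\le i\le(d-3)/2$, since $j$ is the least positive integer with $r\le j(j+3)/2$. Hence $u\ge\gamma(i)+r\ge\gamma(j)+r$, a contradiction. So every component has dimension at most $e-2r-\gamma(j)=e-jd+2\beta$.

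In particular, if $L\in W^r_e(C)$, then $e\ge jd-2\beta$, which forces $j<d/2$. The sheaf $f_\ast L$ is torsion-free of rank one on $f(C)$, of degree $e+\delta\le d(d-3)$, with at least $r+1$ sections. Hartshorne's version of Noether's theorem for integral plane curves \cite[Theorem 2.1]{Hart} says that such a sheaf has degree at least $jd-\beta$. Combining the two bounds gives $e\ge jd-\beta-\min\{\beta,\delta\}$. Conversely, when this inequality holds, Example~\ref{eg:planar} gives a subvariety of $W^r_e(C)$ of the required dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencils}]
A component of dimension greater than $2e-g-2$ has $u<b$, and one of dimension greater than $e-d+2$ has $u\le d-4$. If both hold, then $(b,u)$ is admissible, and Lemma~\ref{lem:basepoints} and \eqref{eq:gamma} give $u\ge d-3$. This contradiction proves the upper bound.

The lower bound $2e-g-2$ is the existence theorem of Brill--Noether theory \cite[Chapter V]{ACGH}. The lower bound $e-d+2$ is Example~\ref{eg:planar}, which applies for $e\ge d-2$ if $\delta\ge1$, and for $e\ge d-1$ if $\delta=0$. A smooth plane curve has no $g^1_{d-2}$, by Noether's theorem.
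\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
We use the following theorem of Aprodu \cite[Theorem 2]{Apr}. If a curve has gonality $k$ with $3\le k<\lfloor g/2\rfloor+2$, and $\dim W^1_{k+a}\le a$ for $0\le a\le g-2k+2$, then it has Clifford index $k-2$ and satisfies Green's conjecture. Theorem~\ref{thm:pencils} verifies these hypotheses with $k=d-2$.
\end{proof}

\section{Questions and conjectures}
\label{sec:questions}

Our formulas follow a simple pattern: adding a node lowers both the degree of a series and the dimension of its family by one. We expect this to hold in all degrees.

\begin{conj}
\label{conj:full}
Let $C\in V$ be general, and let $C'$ be a general smooth plane curve of degree $d$. For all $r$ and $e$, the locus $W^r_e(C)$ is nonempty if and only if $\dim W^r_{e+\delta}(C')\ge\delta$, and in that case
\[
\dim W^r_e(C)=\dim W^r_{e+\delta}(C')-\delta.
\]
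\end{conj}

The right side can be computed from \cite{LV}. Applying Theorems~\ref{thm:main} and~\ref{thm:pencils} to both curves proves the conjecture when $r=1$, and when $e\le\min\{g-1,\ g-2\gamma(j)-r\}$. For large $d$ the curve $C$ has general moduli, so the full conjecture contains the classical Brill--Noether theorem.

\begin{qu}
Is every base-point-free pencil of degree at most $(g+1)/2$ on a general $C\in V$ cut out by plane curves of degree at most $(d-3)/2$?
\end{qu}

Every curve has pencils of each larger degree, so this is the natural limit for Theorem~\ref{thm:structure}. The constant $1/3$ in our proof comes from Lemma~\ref{lem:castelnuovo}, which holds for every curve in $V$ and makes no use of generality.

\begin{qu}
Does Theorem~\ref{thm:main} have an analogue for Severi varieties of Hirzebruch surfaces?
\end{qu}

These varieties interpolate between general covers of $\PP^1$ and the smooth curves of \cite{LV}, and they include curves with two given pencils. It would be especially interesting to express the answer in terms of splitting types, or of the affine permutations of \cite{Pfl26}.

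\end{document}
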